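\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{question}[prop]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}

\title[Lens spaces isospectral on forms]{Lens spaces isospectral on forms:\\ the classification in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all five-dimensional lens spaces that are isospectral on $p$-forms for every $p$, with no restriction on the order of the fundamental group. They come only in pairs, and the pairs are exactly those given by the construction of Lauret, Miatello and Rossetti as extended by DeFord and Doyle. We also prove that the number of lens spaces sharing a given Laplace--Beltrami spectrum is bounded by a constant depending only on the dimension.
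\end{abstract}

\maketitle

\section{Introduction}

Closed Riemannian manifolds whose Hodge Laplacians on $p$-forms have the same spectrum are called $p$-isospectral. We call them \emph{Hodge isospectral} when this holds for every $p$. In dimension three a lens space is determined by its $0$-spectrum \cite{IY,Ya}, but this fails from dimension five on \cite{Ik}. Lauret, Miatello and Rossetti \cite{LMR} translated Hodge isospectrality of lens spaces into a counting condition on congruence lattices. In this way they found the first Hodge isospectral manifolds that are not strongly isospectral, among them the pairs
\begin{equation}\label{eq:pair}
L(r^2t;\,1,\,1+art,\,1+brt),\qquad L(r^2t;\,1,\,1-art,\,1-brt)
\end{equation}
with $(a,b)=(1,3)$, $r\ge7$ and $3\nmid r$. They listed by computer all five-dimensional examples with fundamental group of order $q\le300$. They also asked three questions \cite[\S5]{LMR}: which parameters give Hodge isospectral pairs, whether there are examples of another shape, and whether there are families with more than two members.

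DeFord and Doyle \cite{DD} gave a sufficient condition on the parameters, valid in any dimension, and asked whether it is necessary. Their theorem yields examples in every odd dimension at least five \cite{LL}. As far as we know, no converse has been proved. The classification in dimension five is proposed by Lauret in \cite[\S3.1]{La}, and the general problem and the question on larger families are posed again in the survey \cite{LMR2}.

In this paper we settle these questions in dimension five, for every $q$. We prove (Theorem~\ref{thm:main}) that two five-dimensional lens spaces are Hodge isospectral and non-isometric if and only if they are isometric to a pair \eqref{eq:pair} satisfying
\begin{equation}\label{eq:cond}
\begin{gathered}
\gcd(a,r)\le2,\qquad \gcd(b,r)\le2,\qquad \gcd(b-a,r)\le2,\\
a,\ b-a,\ -b\ \text{ are pairwise incongruent modulo } r.
\end{gathered}
\end{equation}
No three non-isometric five-dimensional lens spaces are mutually Hodge isospectral. That \eqref{eq:cond} suffices is a case of the theorem of DeFord and Doyle; our contribution is the converse. We also obtain a formula for the number of pairs of each order (Corollary~\ref{cor:count}). The proofs use no computer calculations.

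We do not obtain a classification in dimensions seven and higher. We do show that isospectral families have bounded size in each dimension, independently of $q$, and this needs only the spectrum on functions (Theorem~\ref{thm:bound}). By contrast, locally symmetric spaces of non-compact type form arbitrarily large isospectral families in a fixed dimension \cite{BGG,Mc}.

Our method is the following. As in \cite{IY} and \cite{DD}, we extract identities among roots of unity from the poles of the generating functions. Section~\ref{sec:prelim} sets this up and proves two lemmas on cyclotomic relations. Section~\ref{sec:finite} obtains the bound in all dimensions from the positivity of a leading coefficient. In Section~\ref{sec:ratios} an additive relation shows that the only possible partner of $L(q;s_1,s_2,s_3)$ is $L(q;s_1^{-1},s_2^{-1},s_3^{-1})$. In Section~\ref{sec:recip} the isospectrality of these two spaces becomes an equality of cross-ratios of cosines, which is a multiplicative relation, and we solve it. Section~\ref{sec:class} assembles the classification.

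\section{Preliminaries}\label{sec:prelim}

From now on $p$ and $\ell$ denote primes. We write $\Z_q=\Z/q\Z$, $\zeta=e^{2\pi i/q}$ and $c_a=\zeta^a+\zeta^{-a}$.

\subsection{Generating functions}
For $s_1,\dots,s_m\in\Z_q^\times$, the lens space $L=L(q;s_1,\dots,s_m)$ is the quotient of $S^{2m-1}\subset\C^m$ by the group generated by $\operatorname{diag}(\zeta^{s_1},\dots,\zeta^{s_m})$. Two such spaces are isometric exactly when their parameters agree up to order, signs and multiplication by a common unit \cite[Ch.~V]{Co}. Isospectral lens spaces have the same volume, hence the same $q$.

Let $\mathcal L=\{\mu\in\Z^m:\sum\mu_is_i\equiv0\bmod q\}$ and
\[
\vartheta_L(z,y)=\sum_{\mu\in\mathcal L}z^{\|\mu\|_1}\,y^{\#\{i\,:\,\mu_i\ne0\}}.
\]
By \cite[\S3]{LMR}, $L$ and $L'$ are Hodge isospectral if and only if $\vartheta_L=\vartheta_{L'}$, and they are $0$-isospectral if and only if $\vartheta_L(z,1)=\vartheta_{L'}(z,1)$. For $0\le j\le m$ put
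\[
F_{L,j}(X)=\sum_{k\in\Z_q}\ \sum_{\substack{I\subset\{1,\dots,m\}\\ |I|=j}}\ \prod_{i\in I}\frac1{X-c_{ks_i}}.
\]

\begin{prop}\label{prop:F}
If $L$ and $L'$ are $0$-isospectral, then $F_{L,m}=F_{L',m}$. If they are Hodge isospectral, then $F_{L,j}=F_{L',j}$ for all $j$. Each equality $F_{L,j}=F_{L',j}$ remains true when $q$ is replaced by a divisor $d$.
\end{prop}

\begin{proof}
With $X=z+z^{-1}$ one has $\sum_{n\in\Z}z^{|n|}\zeta^{na}=(z^{-1}-z)/(X-c_a)$. Detecting the congruence with additive characters gives
\[
q\,\vartheta_L(z,y)=\sum_{j=0}^m(1-y)^{m-j}y^j(z^{-1}-z)^jF_{L,j}(X),
\]
and the first two assertions follow. For $j\ge1$, the terms of $F_{L,j}$ with $dk=0$ vanish at infinity and have poles only at the points $2\cos(2\pi n/d)$, where the remaining terms are regular. So their sum is determined by $F_{L,j}$.
\end{proof}

\subsection{Cyclotomic relations}
For a function $f$ on $\Z_q$, let $\hat f(k)=\sum_bf(b)\zeta^{kb}$, and call $\|f\|=\sum_b|f(b)|$ its \emph{mass}. The indicator function of $b$ is $\delta_b$. We say that $f$ is \emph{primitive at} $p\mid q$ if it has sum zero on every fibre of $\Z_q\to\Z_{q/p}$. It is \emph{primitive} if this holds at every $p\mid q$, or equivalently if $\hat f$ is supported on the units.

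We identify $\Z_q$ with $\prod_{p^e\|q}\Z_{p^e}$. A \emph{slice} of $f$ is the function obtained by fixing one component. The primitive complex functions form the space $\bigotimes_pV_p$, where $V_p$ consists of the primitive functions on $\Z_{p^e}$. Let $\varrho_p\in V_p$ be equal to $p-1$ at $0$, to $-1$ at the non-zero multiples of $p^{e-1}$, and to $0$ elsewhere. Put $W_p=\varrho_p\otimes\bigotimes_{\ell\ne p}V_\ell$.

The first lemma is a form of the known criteria for the vanishing of cotangent sums (compare \cite{BBW,Ok}).

\begin{lemma}\label{lem:cot}
Let $\psi$ be an odd, primitive, integer-valued function on $\Z_q$ such that $\sum_{b\ne0}\psi(b)/(1-\zeta^b)=0$. Then $\psi=\sum_{p\mid q}\varrho_p\otimes h_p$, where each $h_p$ is odd and primitive and satisfies $h_p(py)=h_p(y)$.
\end{lemma}

\begin{proof}
If $\xi^q=1\ne\xi$, then $q/(\xi-1)=\sum_{j=1}^{q-1}j\xi^j$. By Galois conjugation, $\sum_jj\hat\psi(kj)=0$ for every unit $k$. Hence $\hat\psi$ is a combination of odd Dirichlet characters $\chi$ modulo $q$ with $\sum_jj\chi(j)=0$. This sum equals $qB_{1,\chi^*}\prod_{p\mid q}(1-\chi^*(p))$, where $\chi^*$ is the primitive character inducing $\chi$, and $B_{1,\chi^*}\neq0$ \cite[Ch.~4]{Wa}. So $\chi^*(p)=1$ for some $p\mid q$, and in particular $\chi$ is principal at $p$. The inverse Fourier transform of $\chi$ is then the product of a Ramanujan sum, proportional to $\varrho_p$, and a Gauss sum with the properties required of $h_p$.
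\end{proof}

A \emph{logarithmic relation} is an even, integer-valued function $\nu$ on $\Z_q$ with $\nu(0)=0$ and $\sum_{b\neq0}\nu(b)\log|1-\xi^b|=0$ for every primitive $q$-th root of unity $\xi$. The second lemma is a variant of Franz's independence lemma \cite{Fr}.

\begin{lemma}\label{lem:franz}
Let $q=q_1q_2$ with $q_1,q_2$ coprime. Let $\nu\neq0$ be a logarithmic relation that is primitive at every prime dividing $q_2$. Among the additive orders of the $x\in\Z_{q_1}$ with $\nu(x,\cdot)\ne0$, let $N$ be maximal under divisibility. Then
\[
\sum_{x\in\Z_N^\times}\chi(x)\,\nu(xq_1/N,\,y)=0
\]
for all $y\in\Z_{q_2}$ and all primitive characters $\chi$ modulo $N$. In particular $N>1$, and a primitive logarithmic relation is zero.
\end{lemma}

\begin{proof}
Call the sum $g(y)$; it is a primitive function on $\Z_{q_2}$. Expanding the logarithm gives
\[
\sum_{n\ge1}\frac1n\sum_{x,y}\nu(x,y)\,e^{2\pi in(k_1x/q_1+k_2y/q_2)}=0
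\qquad(k_1\in\Z_{q_1}^\times,\ k_2\in\Z_{q_2}^\times).
\]
Multiply by $\bar\chi(k_1)\bar\chi'(k_2)$, where $\chi'$ is any character modulo $q_2$, and sum over $k_1$ and $k_2$. The Gauss sum in $k_1$ vanishes unless $N$ divides the order of $x$, so only the $x$ of order $N$ contribute. Since $\hat g$ is supported on the units, we get, up to a non-zero factor,
\[
\sum_{n\ge1}\frac{\chi(n)\chi'(n)}n\sum_{k_2}\bar\chi'(k_2)\hat g(k_2)=0.
\]
The series $\sum\chi(n)\chi'(n)/n$ either diverges or has a non-zero sum, so the inner sum vanishes. This holds for all $\chi'$, hence $g=0$.
\end{proof}

If $N=p^a$, the lemma says that on the elements of order $N$ the function $\nu(\cdot,y)$ is invariant under the units congruent to $1$ modulo $p^{a-1}$. If $N=pp'$ with $p\neq p'$, it says that there $\nu(\cdot,y)$ is the sum of a function of the $p$-component and a function of the $p'$-component.

\section{Finiteness of isospectral families}\label{sec:finite}

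A \emph{torsion coset} of $(\C^\times)^N$ is a translate of a subtorus by a point of finite order. We use the following theorem of Schmidt \cite{Sc} (see also \cite[Thm.~1.1]{AS}). On the hypersurface defined by a non-zero complex polynomial of degree at most $d$, the number of maximal torsion cosets is bounded in terms of $N$ and $d$ alone.

\begin{thm}\label{thm:bound}
For every $m$ there is a constant $C(m)$ such that any family of mutually $0$-isospectral, pairwise non-isometric lens spaces of dimension $2m-1$ has at most $C(m)$ members.
\end{thm}

\begin{proof}
We may assume $q>2$. Let $L$ be a member of the family. Let $\kappa$ be the largest multiplicity of a class $\pm s$ among its parameters, and let $\pm\sigma_1,\dots,\pm\sigma_h$ be the classes that attain it. Denote by $a_{ij}$, $1\le j\le m-\kappa$, the quotients $s_k/\sigma_i$ other than $\pm1$. The coefficient of $(X-c_1)^{-\kappa}$ in $F_{L,m}$ is
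\[
B=2\sum_{i=1}^h\prod_{j=1}^{m-\kappa}\frac1{c_1-c_{a_{ij}}}.
\]
Every factor is positive, since $c_1>c_a$ for each unit $a\ne\pm1$. So the pole has order exactly $\kappa$, and both $\kappa$ and $B$ are the same throughout the family. If $\kappa=m$, then $L=L(q;1,\dots,1)$.

Suppose $\kappa<m$. The point $P=(\zeta^{a_{ij}})$ determines $L$. It lies on the hypersurface of $(\C^\times)^N$, $N=h(m-\kappa)\le m^2$, obtained by clearing denominators in
\[
2\sum_i\prod_j\big(c_1-x_{ij}-x_{ij}^{-1}\big)^{-1}=B.
\]
Its degree is at most $2N$. Since $h\le m$, it is enough to show that $\{P\}$ is a maximal torsion coset.

Otherwise the equation holds identically along a curve $x_{ij}=\zeta^{a_{ij}}T^{k_{ij}}$, with integers $k_{ij}$ not all zero. The products containing a non-zero $k_{ij}$ tend to $0$ as $T\to\infty$, and the others are constant. So the sum of the former vanishes identically. But that sum is positive at $T=1$.
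\end{proof}

\section{The ratios of the parameters}\label{sec:ratios}

From now on $m=3$. The \emph{triple} of $L=L(q;s_1,s_2,s_3)$ is
\[
(\al,\be,\ga)=(s_2/s_1,\ s_3/s_2,\ s_1/s_3),\qquad \al\be\ga=1.
\]
Two lens spaces are isometric exactly when their triples are related by a sequence of the following operations: negating two entries (a \emph{sign change}), rotating the entries, and passing to $(\al^{-1},\ga^{-1},\be^{-1})$. The \emph{reciprocal} of $L$ is $L^*=L(q;s_1^{-1},s_2^{-1},s_3^{-1})$; its triple is $(\al^{-1},\be^{-1},\ga^{-1})$.

\begin{thm}\label{thm:ratios}
If $L$ and $L'$ are five-dimensional lens spaces of order $q$ with $F_{L,2}=F_{L',2}$, then $L'$ is isometric to $L$ or to $L^*$.
\end{thm}

Applied to the spaces $L(q;1,1,a)$, this contains the three-dimensional theorem of \cite{IY,Y-dummy}. The proof occupies the rest of the section.

Put $n_L=\sum_{i\ne j}(\delta_{s_j/s_i}+\delta_{-s_j/s_i})$. The conclusion of the theorem is equivalent to $n_L=n_{L'}$. Indeed, if $n_L=n_{L'}$, then in $\Z_q^\times/\{\pm1\}$ the two triples agree up to order and inversion of some entries. Inverting one whole triple if necessary, we may assume that at most one entry is inverted. Since both products are $1$, that entry is its own inverse. The converse is clear.

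We argue by induction on $q$, the case $q\le2$ being trivial. Suppose that $n=n_L-n_{L'}$ is not zero. By Proposition~\ref{prop:F} and the inductive hypothesis, $n$ is primitive. Moreover
\[
n\text{ is supported on the units},\qquad n(a)=n(-a)=n(a^{-1}),\qquad \|n\|\le24.
\]
In particular $q\not\equiv2\pmod4$, since otherwise $a$ and $a+q/2$ are never both units. The hypothesis reads
\[
\sum_an(a)\sum_k(X-c_k)^{-1}(X-c_{ka})^{-1}=0.
\]
The double pole at $X=c_1$ gives $n(1)=0$, and the residue gives $\sum_{a\neq\pm1}n(a)/(c_1-c_a)=0$. Since
\[
\frac{\zeta-\zeta^{-1}}{c_1-c_a}=\frac1{1-\zeta^{a-1}}-\frac1{1-\zeta^{a+1}},
\]
Lemma~\ref{lem:cot} applies to $\psi(b)=n(b+1)-n(b-1)$. Thus
\begin{equation}\label{eq:psi}
\psi=\sum_{p\mid q}\varrho_p\otimes h_p,\qquad h_p\text{ odd},\qquad h_p(py)=h_p(y).
\end{equation}

\subsection{Three lemmas}
Let $V_p^0\subset V_p$ consist of the functions supported on the units, so that $n\in\bigotimes V_p^0$. If $p$ is odd and $p\,\|\,q$, the translations $f\mapsto f(\cdot\pm1)$ induce isomorphisms $T_p^\pm\colon V_p^0\to V_p/\C\varrho_p$, because $\varrho_p$ vanishes nowhere. Put $R_p=(T_p^-)^{-1}T_p^+$.

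\begin{lemma}\label{lem:eigen}
The operator $R_p$ has $p-2$ distinct eigenvalues. One of them is $1$, and its eigenvector does not vanish at $1$. The others are algebraic units $\lambda$ such that $\lambda-1$ is a root of a $p$-Eisenstein polynomial of degree $p-3$.
\end{lemma}

\begin{proof}
The equation $R_pf=\lambda f$ says that $f(b+1)-\lambda f(b-1)$ is constant for $b\ne0$. As $f(0)=0$, up to a scalar we have $f(2j)=(\lambda^j-1)/(\lambda-1)$ for $|j|\le(p-1)/2$, with $f(2j)=j$ if $\lambda=1$. This function has sum zero exactly when $\lambda$ is a root of
\[
P(\lambda)=1+\lambda+\dots+\lambda^{p-1}-p\lambda^{(p-1)/2}.
\]
Now $P(1+x)\equiv x^{p-1}\pmod p$, and the lowest term of $P(1+x)$ is $\frac{p(p^2-1)}{24}x^2$. So $P(1+x)/x^2$ is $1$ for $p=3$, and is Eisenstein for $p\ge5$.
\end{proof}

\begin{lemma}\label{lem:run}
Let $p$ be odd with $p^2\mid q$, and let $S$ be a set of odd primes dividing $q$ exactly once. Then $\psi\notin W_p+\sum_{\ell\in S}W_\ell$.
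\end{lemma}

\begin{proof}
Suppose the contrary, and let $n_x$ be the slice of $n$ with $p$-component $x$. For $p\nmid x$ we have $\varrho_p(x)=0$. Hence $A^+n_{x+1}=A^-n_{x-1}$, where $A^\pm$ is the tensor product of the $T_\ell^\pm$ for $\ell\in S$ and of translation by $\pm1$ at the remaining primes. Both maps are injective, so $n_{x+1}=0$ if and only if $n_{x-1}=0$. Any $x$ is congruent modulo $p$ to an even integer between $-p$ and $p$, so steps of this kind lead from $x$ to a multiple of $p$. There the slice vanishes. Thus $n=0$, a contradiction.
\end{proof}

Let $\omega$ be the number of primes dividing $q$, and let $Q=q/\prod_{p\mid q}p$. A \emph{block} is a residue class modulo $Q$. A primitive integer-valued function that is non-zero on a block has mass at least $2^\omega$ there, by induction on $\omega$.

\begin{lemma}\label{lem:mass}
An integer-valued $f\in\sum_{p\text{ odd}}W_p$ has mass at least $2^{\omega+1}$ on each block where it is non-zero. If equality holds and the largest prime $p\mid q$ is at least $5$, then on that block $f=g\otimes(\delta_x-\delta_{x'})$. Here $x,x'$ are $p$-components and $g$ lies in the sum of the $W_\ell$ with $\ell\neq2,p$.
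\end{lemma}

\begin{proof}
Identifying a block with $\prod\Z_p$, we may assume that $q$ is squarefree. We use induction on $\omega$. The largest prime $p$ is odd, as $f\neq0$. Let $W$ be the corresponding sum of subspaces for the modulus $q/p$. The slices of $f$ satisfy $f_x\equiv\varrho_p(x)h\pmod W$ for some $h$.

If $h\in W$, then at least two slices are non-zero elements of $W$, and each has mass at least $2^\omega$. If $h\notin W$, then all $p$ slices are non-zero, and $\|f\|\ge2^{\omega-1}p$. This exceeds $2^{\omega+1}$ for $p\ge5$. For $p=3$ we have $W=0$, so $\|f\|=4\|h\|\ge2^{\omega+1}$.
\end{proof}

\subsection{Odd order}
\emph{Suppose $q$ is squarefree.} By \eqref{eq:psi}, $n$ is fixed by $\bigotimes R_p$. Consider eigenvalues $\lambda_p$ of the $R_p$ with product $1$. If they are not all $1$, let $p$ be the largest prime with $\lambda_p\ne1$, and let $v$ be a valuation of $\overline\Q$ with $v(p)=1$. Then $v(\lambda_p^K-1)=1/(p-3)$ for all $K$ prime to $p$. Each other $\lambda_\ell\neq1$ is a unit of degree less than $p-3$. So $v(\lambda_\ell^K-1)>1/(p-3)$ for a suitable common $K$ prime to $p$. This contradicts $\prod\lambda_\ell^K=1$. Hence $n$ is a multiple of the tensor product of the fixed vectors of the $R_p$. Since $n(1)=0$, Lemma~\ref{lem:eigen} gives $n=0$.

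\emph{Suppose $q$ is not squarefree and $\omega\ge3$.} Here $Q\ge3$, so no block containing a unit is its own negative. Since $\|n\|\le24$, the function $n$ is supported on just two blocks $\pm B$, with mass at most $12$ on each. We may assume $B\ne-1$, so that $B+2\ne\pm B$. On the block $B+1$ we then have $\psi(b)=-n(b-1)$. This contradicts Lemma~\ref{lem:mass}, because $12<16$.

\emph{Suppose $q$ is not squarefree and $\omega\le2$.} By Lemma~\ref{lem:run}, $q=\ell^ep^f$ with $\ell<p$ and $e,f\ge2$. Let $n_x\in V_p$ be the slice with $\ell$-component $x$. For $\ell\nmid x$, \eqref{eq:psi} gives
\[
n_{x+1}(\cdot+1)-n_{x-1}(\cdot-1)\in\C\varrho_p.
\]
Let $x\equiv2j\pmod\ell$ with $0<2j<\ell$. By induction on $j$, the slice $n_x$ is a combination of the functions $\varrho_p(\cdot-a)$ with $a=1,3,\dots,2j-1$. These have disjoint supports. As $n$ is even, it follows that every non-zero slice has mass at least $2(p-1)\ge8$. Being even and primitive, $n$ has at least four non-zero slices. So $\|n\|\ge32$, a contradiction.

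\subsection{Even order}
Write $q=2^eq'$ with $e\ge2$ and $q'$ odd, and put $u=1+q/2$. We apply the inductive hypothesis to $q/2$. After replacing $L'$ by an isometric copy or by its reciprocal, and reordering, we may assume $L'=L(q;s_1,us_2,s_3)$. Then
\begin{equation}\label{eq:neven}
n=\sum_{x\in\{\al,\al^{-1},\be,\be^{-1}\}}(\delta_x+\delta_{-x}-\delta_{ux}-\delta_{-ux}),\qquad \|n\|\le16.
\end{equation}

\emph{Suppose $q'$ is $1$ or a power of $p\in\{3,5\}$.} Then $-1$ is a power of $2$ modulo $q'$, so $h_2=0$. If $q'=1$, then $\psi=0$ and $n(a)=n(1)=0$ for all odd $a$. Otherwise $\psi\in W_p$, and Lemma~\ref{lem:run} forces $q'=p$. Then $n$ is fixed by the tensor product of $R_p$ and translation by $2$ on $V_2$. The eigenvalues of this translation are roots of unity of order $2^{e-1}$. Those of $R_3$ and $R_5$ are $1$ and the roots of $\lambda^2+3\lambda+1$. So $n=0$. We exclude these values of $q'$ from now on.

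\emph{Suppose $e\ge3$.} Let $\psi'$ be equal to $\psi$ on the class $b\equiv2\pmod4$ and to zero elsewhere. It is odd, has mass at most $16$, and lies in $\sum_{p\text{ odd}}W_p$. We claim that $\psi'=0$.

If $q'$ is a power of $p\ge7$, a non-zero $\psi'$ would have mass at least $4(p-1)>16$. If $\omega\ge3$, Lemma~\ref{lem:mass} shows that a non-zero $\psi'$ requires $\omega=3$ and is a multiple of
\[
(\delta_y-\delta_{y+2^{e-1}})\otimes\varrho_\ell\otimes(\delta_x-\delta_{x'}),\qquad y\equiv2\pmod4.
\]
As $\psi'$ is odd, each factor is even or odd. The middle factor is even, and neither of the others is. This makes $\psi'$ even, which is absurd. The claim follows.

Therefore $n(a)=n(a+2)$ whenever $a\equiv1\pmod4$. So, on this class, $n$ is invariant under $a\mapsto-a^{-1}-2$. Take $a\equiv1\pmod 4$ with $n(a)\ne0$, and put $y=a+1$. All iterates $a_k$ of $a$ are units. By induction, $1-ky$ is a unit and $a_k+1=y/(1-ky)$. For $k=q/8$ this gives $a_k-a=ky^2/(1-ky)=q/2$. Hence $n(a+q/2)=n(a)$, contrary to primitivity.

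\emph{Suppose $e=2$.} We may take $\al\equiv\be\equiv1\pmod4$ in \eqref{eq:neven}. On $\Z_{q'}$ consider
\[
n'=n(1,\cdot)=\sum_{x\in\{\al,\al^{-1},\be,\be^{-1}\}}(\delta_x-\delta_{-x})\neq0,\qquad
\phi=\psi(0,\cdot)=n'(\cdot+1)+n'(\cdot-1).
\]
By \eqref{eq:psi},
\begin{equation}\label{eq:double}
\phi(2\,\cdot)-\phi\in\sum_{p\mid q'}W_p.
\end{equation}
For an integer-valued $g$ of sum zero on $\Z_{p^f}$, with $p$ odd, put $\langle g\rangle=\sum_bg(b)b\in\Z_{p^f}$. This moment is unchanged by translations, $\langle g(2\,\cdot)\rangle=\langle g\rangle/2$, and $\langle\varrho_p\rangle=0$.

First let $q'=p^f$, so that $p\ge7$. Since $\phi$ is odd and $\varrho_p$ is even, $\phi(2\,\cdot)=\phi$. Hence $\langle\phi\rangle=0$, that is, $(\al+\be)(\al+\be^{-1})\equiv0\pmod{q'}$. Neither factor vanishes, because $n'\ne0$, so $p$ divides both. Thus $n'$ is supported on the classes $\pm1$ modulo $p$. Then $\phi$ is supported on the classes $0,\pm2$ and is non-zero on the class $2$. This is incompatible with $\phi(2\,\cdot)=\phi$.

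Now let $q'$ have several prime factors. By primitivity, the multiset $\{\al^{\pm1},\be^{\pm1}\}$ is invariant under negation modulo each $q'/p$. So one of the following holds modulo $q'/p$:
\[
\be=-\al,\qquad \be=-\al^{-1},\qquad \al^2=\be^2=-1.
\]
None holds modulo $q'$, so different primes have different alternatives. Hence $q'$ has two or three prime factors.

If there are three, then $\al^2=\be^2=-1$ in two of the components and $\al^2=\be^2=1$ in the third. Primitivity forces $q'$ to be squarefree and $n'$ to be a multiple of
\[
(\delta_i-\delta_{-i})\otimes(\delta_i-\delta_{-i})\otimes(\delta_1-\delta_{-1}),
\]
where $i$ denotes a square root of $-1$. Let $p\ge13$ be the larger of the first two primes. Project the other two factors to $V_\ell/\C\varrho_\ell$. Since the $T_\ell^\pm$ are injective, $\phi$ becomes a vector-valued function on $\Z_p$ with support exactly $\{\pm1\pm i\}$. It vanishes at $0$, so no multiple of $\varrho_p$ survives in \eqref{eq:double}. The support is therefore invariant under doubling. But $2+2i\notin\{\pm1\pm i\}$ when $p\geq13$.

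Finally let $q'=q_1q_2$ with $q_1,q_2$ coprime prime powers. Modulo each $q_j$ we have $\be=-\al^{\pm1}$, and the two exponents differ because $n'\ne0$. Write $\al=(\al_1,\al_2)$ and $\tau_j=\delta_{\al_j}-\delta_{1/\al_j}$. Then
\[
n'(x,y)=\tau_1(x)\tau_2(y)-\tau_1(-x)\tau_2(-y).
\]
Hence $\al_j^2\ne1$, and at most one $\al_j^2$ equals $-1$. So we can number the factors in such a way that $q_1$ is a power of a prime $p\ge5$ and $\al_2^2\ne-1$. Let $\ell$ be the prime dividing $q_2$, and put
\[
g=\delta_{\al_2}+\delta_{-\al_2}-\delta_{1/\al_2}-\delta_{-1/\al_2}\ne0,\qquad G=g(\cdot+1)+g(\cdot-1).
\]
The function $G$ has sum zero, vanishes at $0$, and takes values in $\{0,\pm1\}$. Moreover $\langle\phi(\cdot,y)\rangle=\langle\tau_1\rangle G(y)$ with $\langle\tau_1\rangle\ne0$.

Take moments in \eqref{eq:double}. Modulo $p$, the quantity $G(2y)-2G(y)$ is zero on the set $\{\varrho_\ell=0\}$ and constant on the set $\{\varrho_\ell=-1\}$. So along each doubling orbit, the values of $G$ form a cycle of a map $t\mapsto2t+C$ on $\Z_p$. A non-trivial cycle has length at least $3$ and does not contain its mean, which is the fixed point. It therefore cannot lie in $\{0,\pm1\}$. Hence $G$ is zero on the first set and constant on the second, and so $G=0$. Since $q_2$ is odd, the map $g\mapsto G$ is injective. This contradiction completes the proof of Theorem~\ref{thm:ratios}.\qed

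\section{Lens spaces isospectral to their reciprocals}\label{sec:recip}

Let $\al,\be,\ga$ be units modulo $q$ with product $1$. For a $q$-th root of unity $\xi$, write $c_x=\xi^x+\xi^{-x}$ and
\[
\Pi_\al=(c_1-c_\al)(c_\be-c_\ga).
\]
Define $\Pi_\be$ and $\Pi_\ga$ by rotating the triple. A prime indicates that $\al,\be,\ga$ have been replaced by their inverses. Since $\Pi_\al+\Pi_\be+\Pi_\ga=0$, the determinant
\[
D=\Pi_\be\Pi_\ga'-\Pi_\be'\Pi_\ga
\]
is unchanged by rotations of the triple.

\begin{defi}
The triple is \emph{admissible} modulo $q$ if the following hold.
\begin{enumerate}
\item[(A1)] For every $d\mid q$, if one entry is $\pm1$ modulo $d$, then the squares of all entries are $\pm1$ modulo $d$.
\item[(A2)] $D=0$ at every $q$-th root of unity.
\end{enumerate}
It is \emph{isosceles at $\al$} if $\be=\pm\ga$, and similarly at $\be$ and $\ga$. It is \emph{involutive} if $\al^2,\be^2,\ga^2\in\{\pm1\}$. It is \emph{unipotent} if $(\al-1)^2=(\be-1)^2=0$ after a sign change; then also $(\al-1)(\be-1)=(\ga-1)^2=0$. It is \emph{special} if it is isosceles, involutive or unipotent.
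\end{defi}

Being admissible and being special are preserved by sign changes, by permutations, and by passing to a divisor of $q$.

\begin{lemma}\label{lem:adm}
If $L$ and $L^*$ are $0$-isospectral, then the triple of $L$ is admissible.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:F} and Galois conjugation, it is enough to treat $d=q>2$ and $\xi=\zeta$. Put $f_x=1/(c_1-c_x)$ and $f_x'=f_{1/x}$.

If $\al=\pm1$, then $\Pi_\al=\Pi_\al'=0$, so $D=0$. If moreover $\be\ne\pm1$, the double poles of $F_{L,3}$ and $F_{L^*,3}$ at $c_1$ give $f_\be=f_\be'$, that is, $\be^2=\pm1$.

If no entry is $\pm1$, the residues at $c_1$ give
\[
f_\al f_\ga'+f_\be f_\al'+f_\ga f_\be'=f_\al'f_\ga+f_\be'f_\al+f_\ga'f_\be.
\]
This is $(f_\ga-f_\al)(f_\al'-f_\be')=(f_\ga'-f_\al')(f_\al-f_\be)$. Since $f_\be-f_\ga=\Pi_\al f_\al f_\be f_\ga$, and cyclically, we obtain $D=0$.
\end{proof}

\begin{thm}\label{thm:special}
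Every admissible triple is special.
\end{thm}

For the rest of this section we fix a counterexample with $q$ minimal.

\subsection{The logarithmic relations}
The triple is special modulo every proper divisor of $q$. Also $q>2$, and $q\not\equiv2\pmod4$, since congruences between units hold automatically modulo $2$. We note that
\begin{equation}\label{eq:O}
2x\ne\pm2\quad\text{for each entry }x.
\end{equation}
Indeed, if $\al=\pm1$, the triple is involutive by (A1). If $\al=\pm u$ with $u=1+q/2$, then (A1) with $d=q/2$ gives $\be^2\in\{\pm1,\pm u\}$, so the triple is involutive or $\ga=\pm\be$. In particular $1,\al,\be,\ga$ are distinct up to sign.

Write $[b]=\delta_b+\delta_{-b}$ and $[x\pm y]=[x+y]+[x-y]$. Put
\[
E_\al=[1\pm\al]+[\be\pm\ga]-[1\pm\al^{-1}]-[\be^{-1}\pm\ga^{-1}],\qquad \nu_\al=E_\be-E_\ga,
\]
and cyclically. These functions are unaffected by sign changes, and they have the following properties.
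\begin{enumerate}
\item[(P1)] They have sum zero over the elements of any given additive order. This is because each negative term of $E_\al$ is a unit multiple of the corresponding positive one.
\item[(P2)] $\nu_\al$ is a logarithmic relation. This follows from (A2) and the identity $|c_x-c_y|=|1-\xi^{x+y}|\,|1-\xi^{x-y}|$.
\item[(P3)] If the triple is involutive or unipotent modulo $q/\ell$, then $E_\al,E_\be,E_\ga$ cancel term by term modulo $q/\ell$. If it is isosceles at $\al$ modulo $q/\ell$, then $E_\be$ and $E_\ga$ agree modulo $q/\ell$. In all these cases $\nu_\al$ is primitive at $\ell$.
\end{enumerate}
Call $\ell$ \emph{bad} if $\nu_\al$ is not primitive at $\ell$. By (P3), the triple is then isosceles at $\be$ or at $\ga$ modulo $q/\ell$.

\begin{lemma}
The number $q$ is not prime.
\end{lemma}

\begin{proof}
Suppose it is. Then $\nu_\al$ is primitive, hence zero by Lemma~\ref{lem:franz}. Its Fourier transform is $\Pi_\al-\Pi_\al'$, so $\Pi_\al=\Pi_\al'$ at every $\xi$. Thus $E_\al$ is a primitive logarithmic relation, and $E_\al=0$. But
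\[
\sum_bE_\al(b)b^2=4(\al^2-1)(\be^2-1)(\ga^2-1)\ne0\quad\text{in }\Z_q.\qedhere
\]
\end{proof}

So the triple is special modulo each odd prime $p\mid q$. After a permutation and a sign change, it has one of four \emph{types} modulo $p$:
\begin{enumerate}
\item[(I)] $\al\equiv\be\equiv\ga\equiv1$;
\item[(II)] $\al\equiv-1$ and $\be\equiv\ga\equiv i$, where $i^2\equiv-1$;
\item[(III)] $\be\equiv\ga$, with $\be^4\not\equiv1$ and $\be^6\not\equiv1$;
\item[(IV)] $\al\equiv\be\equiv\ga\equiv\theta$, where $\theta$ has order $3$.
\end{enumerate}
The prime $3$ is always of type I.

\subsection{Primes of type I}
Introduce a variable $w$, and let $D(w)$ be obtained from $D$ by replacing each $c_x$ with $w\zeta^x+w^{-1}\zeta^{-x}$. Each difference $c_x-c_y$ becomes $w^{-1}(\zeta^x-\zeta^y)(w^2-\zeta^{-x-y})$. Hence
\begin{equation}\label{eq:D}
w^4D(w)=A\prod_{a\in M_\al}(w^2-\zeta^{-a})-A'\prod_{a\in M_\al'}(w^2-\zeta^{-a}),
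\end{equation}
with the multisets
\begin{align*}
M_\al&=\{1+\be,\ \ga+\al,\ 1+\ga^{-1},\ \al^{-1}+\be^{-1}\},\\
M_\al'&=\{1+\be^{-1},\ \ga^{-1}+\al^{-1},\ 1+\ga,\ \al+\be\}.
\end{align*}
The constants $A,A'$ are non-zero. Their quotient is real, being a quotient of two cross-ratios of points on the unit circle.

\begin{lemma}\label{lem:W}
For every choice of signs, $D(w)$ is not identically zero and $M_\al\ne M_\al'$.
\end{lemma}

\begin{proof}
Since $D(1)=0$ and $0\notin M_\al$, formula \eqref{eq:D} shows that $D(w)$ vanishes identically if and only if $M_\al=M_\al'$. Suppose this happens. Then $1+\be\in M_\al'$. As $\be\ne\ga$ and $\al\ne1$, either $\be^2=1$ or $1+\be=\ga^{-1}+\al^{-1}$. The second alternative means $(1-\ga)(1-\al)=0$. Since $D(w)$ is invariant under rotations, the rotated statements hold as well.

The triple is not involutive, so we may assume $\be^2\ne1$ and $\ga^2\ne1$. Then $(1-\al)(1-\be)=(1-\al)(1-\ga)=0$. It follows that $(1-\al)(1-\be\ga)=0$, that is, $(1-\al)^2=0$. If $\al^2=1$, this gives $2\al=2$, against \eqref{eq:O}. So $\al^2\ne1$, and by symmetry $(1-\be)^2=0$. Thus the triple is unipotent, a contradiction.
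\end{proof}

\begin{lemma}\label{lem:I}
No prime $p\ge5$ is of type I, and $9\nmid q$.
\end{lemma}

\begin{proof}
Let $p$ be of type I. Taking $\xi=w\zeta$ in (A2) shows that $D(w)=0$ whenever $w^p=1$. Since \eqref{eq:D} has degree at most $4$ in $w^2$, Lemma~\ref{lem:W} forces $p=3$.

Suppose $9\mid q$. By (P3) we may rotate the triple so that $\nu_\al$ is primitive at $3$. On the class $2$ modulo $3$, the positive and negative terms of $\nu_\al$ are $M_\al$ and $M_\al'$. So these multisets agree modulo $q/3$. Equate the two terms of \eqref{eq:D} for each $w$ with $w^3=1$, and multiply the three equations. This gives
\[
A^3\prod_{a\in M_\al}(1-\zeta^{-3a})=A'^3\prod_{a\in M_\al'}(1-\zeta^{-3a}).
\]
The products are equal and non-zero, so $A=A'$. As $M_\al$ and $M_\al'$ have the same sum, \eqref{eq:D} now has neither a term in $w^8$ nor a constant term. It vanishes at three non-zero values of $w^2$, hence identically. This contradicts Lemma~\ref{lem:W}.
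\end{proof}

\subsection{Primes of types II, III and IV}
The function $\nu_\al$ is the sum of the eight differences
\begin{gather*}
[\be+\epsilon]-[\ga+\epsilon],\qquad [\ga+\epsilon\al]-[\be+\epsilon\al],\\
[\ga^{-1}+\epsilon]-[\be^{-1}+\epsilon],\qquad [\be^{-1}+\epsilon\al^{-1}]-[\ga^{-1}+\epsilon\al^{-1}]\qquad(\epsilon=\pm1).
\end{gather*}
If $\be\equiv\ga\pmod p$, each has the form $[b]-[b']$ with $b\ne b'$ and $b\equiv b'\pmod p$. We call $\pm b\bmod p$ its \emph{residue}.

\begin{lemma}\label{lem:iso}
Let $p$ be of type III or IV. Then $\nu_\al\ne0$. If $p\,\|\,q$, the slices $\nu_\al(x,\cdot)$ with $x\in\Z_p^\times$ are not all equal.

If $p$ is of type IV, then $\nu_\al$ does not take the same non-zero value at five points that are congruent modulo $p$. If moreover $p\ge13$, then $\nu_\al$ vanishes on some non-zero class modulo $p$.
\end{lemma}

\begin{proof}
We first show that some non-zero residue belongs to exactly one of the eight differences.

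In type IV the residues are $0$, twice, and $\pm y\theta,\pm y\theta^2$ for $y=1,2,\theta-\theta^2$. The sixth powers of these three values of $y$ are $1,64,-27$. So the six non-zero residues are distinct unless $p$ is $7$ or $13$. For $p=7$ they are $\pm1,\pm1,\pm2,\pm3,\pm3,\pm3$. For $p=13$ they are $\pm2,\pm3,\pm4,\pm5,\pm5,\pm6$. This proves the claim, and also the last two assertions of the lemma.

In type III let $x=\be\bmod p$. The residues are $\pm y_j$ and $\pm xy_j$, where
\[
y_1=1+x^{-1},\quad y_2=1-x^{-1},\quad y_3=x+x^{-2},\quad y_4=x-x^{-2}.
\]
None of them is zero. Regard the pairs $\{\pm y_j,\pm xy_j\}$ as edges of the Cayley graph of $x$ on $\Z_p^\times/\{\pm1\}$, which is a union of cycles of length at least $4$. If no vertex is met exactly once, the four edges either coincide in pairs or form a $4$-cycle. Put $t=x+x^{-1}$.

Suppose they coincide in pairs. We have $y_1\ne\pm y_2$, and $y_3=(t-1)y_1\ne\pm y_1$ because $x^4\ne1$. So $y_1^2=y_4^2$ and $y_2^2=y_3^2$. Subtracting gives $4/x=-4/x$, which is false.

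Suppose they form a $4$-cycle. Then $x^4=-1$, $t^2=2$ and $(y_1/y_2)^8=1$. Since $(y_1/y_2)^2=-(3+2t)$, we get $17+12t=\pm1$. Hence $288$ equals $256$ or $324$ in $\Z_p$, which is false for $p\ge5$. This proves the claim.

On the class $x_0$ of such a residue, $\nu_\al$ equals $\delta_b-\delta_{b'}\ne0$. Suppose that $p\,\|\,q$ and that the slices are all equal. Then the slice $\nu_\al(x_0,\cdot)=\delta_y-\delta_{y'}$ is an even function, so $2y=2y'=0$. Exactly one of $y,y'$ is zero. The sum of $\nu_\al$ over the elements of order $p$ is then $\pm(p-1)$, contrary to (P1).
\end{proof}

\begin{lemma}\label{lem:II}
No prime is of type II or III.
\end{lemma}

\begin{proof}
Let $p$ be such a prime. Modulo $p$ the triple is not isosceles at $\be$ or $\ga$, and all eight residues are non-zero. So the only possible bad prime is $p$ itself, and only when $p\,\|\,q$. By Lemma~\ref{lem:franz}, either $\nu_\al=0$, or $p$ is bad and all slices $\nu_\al(x,\cdot)$ with $x\ne0$ equal one function $h\ne0$. Lemma~\ref{lem:iso} excludes type III, so $p$ is of type II.

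Suppose $\nu_\al\ne0$. The residues lie in $\{\pm1\pm i\}$, so $p=5$. Since $5$ is bad, one of $\ga\pm\al$, $\al\pm\be$ has order $5$, and so does the corresponding term of opposite sign. But $h(0)=0$ by (P1), so $4\|h\|=\|\nu_\al\|\le28$. By (P1) again, $h=[y]-[y']$, where $y\ne\pm y'$ have the same order. Now use the identity
\[
\prod_{j=1}^4\big(1-e^{2\pi ij/5}\eta\big)=\frac{1-\eta^5}{1-\eta}.
\]
It shows that $[5y]-[5y']-[y]+[y']$ is a logarithmic relation modulo $q/5$. This relation is primitive because $h$ is, so it is zero. Hence $5y=\pm y$, and the order of $y$ divides $4$ or $6$. Then $y'=\pm y$, a contradiction.

Thus $\nu_\al=0$. The point $1+\be$ must be cancelled by a negative term congruent to $1+i$ modulo $p$. These terms are
\[
1-\be^{-1},\qquad -\ga^{-1}-\al^{-1},\qquad 1+\ga,\qquad \be-\al.
\]
The last two differ from $1+\be$. So $\be^2=-1$ or $(1+\al)(1+\ga)=0$. Changing the signs of $\be$ and $\ga$, we find that $\be^2=-1$ or $(1+\al)(1-\ga)=0$. By \eqref{eq:O} it follows that $\be^2=-1$. In the same way $\ga^2=-1$. The triple is then involutive, a contradiction.
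\end{proof}

\subsection{Proof of Theorem~\ref{thm:special}}
We now know that $9\nmid q$ and that every prime $p\ge5$ dividing $q$ is of type IV. Let $I$ be the set of primes $\ell\mid q$ such that the triple is neither involutive nor unipotent modulo $q/\ell$. If $I\neq\emptyset$, let $\ell_0=\min I$ and arrange that $\be\equiv\ga\pmod{q/\ell_0}$. Let $J$ be the set of bad primes. By (P3), $J\subset I\smallsetminus\{\ell_0\}$, so $2\notin J$.

\emph{Step 1: $|J|\le2$, and if $|J|=2$ then both primes divide $q$ exactly once.}
Let $\ell,\ell'\in J$ be distinct. Then $q/(\ell\ell')>2$. If the triple were isosceles at the same entry modulo $q/\ell$ and modulo $q/\ell'$, the two signs would therefore agree, and it would be isosceles modulo $q$. Hence $|J|\le2$.

If $J=\{\ell,\ell'\}$, we may arrange in addition that $\al\equiv\ga\pmod{q/\ell}$ and $\al\equiv\epsilon\be\pmod{q/\ell'}$. The sign $\epsilon=1$ would give $\be=\ga$ in the $\ell_0$-component, hence modulo $q$. So $\epsilon=-1$, and $q/(\ell_0\ell\ell')$ divides $2$.

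\emph{Step 2: $3\notin J$.}
Suppose $3\in J$. Then $\ell_0=2$ and $\ga=u\be$ with $u=1+q/2$. We may arrange that $\al\equiv\be\pmod{q/3}$, and then $\al\equiv-\be\pmod3$. Since $\al\be\ga=1$, we get $\al\equiv1$ and $\be\equiv\ga\equiv-1$ modulo $3$, and $\al=u$ in the $2$-component. By \eqref{eq:O} we have $\al\neq u$, so some prime $p\ge7$ divides $q$. We take $p\in J$ if $|J|=2$. Modulo $p$ we have $\al\equiv\be\equiv\ga\equiv\theta$.

The terms of $\nu_\al$ that are units modulo $3p$ are
\[
[1-\be]-[1-\ga]+[1-\ga^{-1}]-[1-\be^{-1}].
\]
In $\Z_3\times\Z_p$ they lie over $\pm(2,1-\theta)$ and $\pm(2,1-\theta^2)$. Thus $\nu_\al$ is non-zero over $(2,1-\theta)$ and vanishes over $(1,1-\theta)$.

If $J=\{3\}$, Lemma~\ref{lem:franz} gives $\nu_\al(1,\cdot)=\nu_\al(2,\cdot)$, a contradiction. If $J=\{3,p\}$, it says that $\nu_\al(2,x,\cdot)-\nu_\al(1,x,\cdot)$ is independent of $x\in\Z_p^\times$. But this difference is non-zero at $x=1-\theta$, and it vanishes for all but at most four of the $p-1\ge6$ values of $x$.

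\emph{Step 3: $\nu_\al=0$.}
Suppose not. Apply Lemma~\ref{lem:franz}, taking for $q_1$ the part of $q$ supported on $J$. All primes in $J$ are of type IV. By Step 1 there are three possibilities for $N$.

If $N$ is a power of $p$ and $p^2\mid q$, then $\nu_\al$ takes one non-zero value at $p-1\ge6$ or more points that are congruent modulo $p$.

If $N=p$ and $p\,\|\,q$, then, by the maximality of $N$, the slices $\nu_\al(x,\cdot)$ with $x\in\Z_p^\times$ are all equal.

If $N=pp'$ with $p<p'$, then $\nu_\al(x,x',y)=f_y(x)+f'_y(x')$ for all non-zero $x,x'$. Since $p'\ge13$, this vanishes identically for some $x'\neq0$, so each $f_y$ is constant. Thus $\nu_\al$ takes one non-zero value at $p-1\ge6$ points that are congruent modulo $p'$.

All three conclusions contradict Lemma~\ref{lem:iso}.

\emph{Step 4.}
By Step 3 and Lemma~\ref{lem:iso}, no prime is of type IV. So $q$ is $2^e$ or $3\cdot2^e$.

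If $3\mid q$, make all entries congruent to $1$ modulo $3$. Restricting $\nu_\al=0$ to the class $2$ modulo $3$ gives $M_\al=M_\al'$.

If $q=2^e$, then $q\ge16$, since all triples are involutive modulo $8$. Make all entries congruent to $1$ modulo $4$. If $I\ne\emptyset$, then $\be\equiv\ga\pmod8$. If $I=\emptyset$, we may rotate the triple so that this holds, and Step 3 still applies. In both cases $\al\equiv1\pmod8$. The terms of $\nu_\al$ in the class $1+\be$ modulo $8$ are then exactly those of $M_\al$ and $M_\al'$. So again $M_\al=M_\al'$.

This contradicts Lemma~\ref{lem:W}.\qed

\section{Classification and questions}\label{sec:class}

We recall the theorem of DeFord and Doyle \cite[Thm.~1]{DD}. Let $\mathbf a\in\Z^m$ and $r>2$. Suppose that, for each $d\mid r$, either the entries of $\mathbf a$ are distinct modulo $d$, or $-\mathbf a$ is a translate of $\mathbf a$ as a multiset modulo $d$. Then, for every $t\geq1$, the lens spaces of order $r^2t$ with parameters $(1+rta_j)_j$ and $(1-rta_j)_j$ are Hodge isospectral.

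\begin{thm}\label{thm:main}
Two five-dimensional lens spaces are Hodge isospectral and non-isometric if and only if they are isometric to the two spaces \eqref{eq:pair} for some integers $r,t\ge1$ and $a,b$ satisfying \eqref{eq:cond}. Every Hodge isospectral family of five-dimensional lens spaces contains at most two isometry classes.
\end{thm}

\begin{proof}
The last assertion follows from Proposition~\ref{prop:F} and Theorem~\ref{thm:ratios}. These also show that a non-isometric Hodge isospectral pair has the form $L,L^*$. By Lemma~\ref{lem:adm} and Theorem~\ref{thm:special}, the triple of $L$ is special. It is neither isosceles nor involutive, since in those cases $L$ is isometric to $L^*$. So it is unipotent.

Write $q=r^2t$ with $t$ squarefree. After a sign change the triple is
\[
(1+xrt,\ 1+yrt,\ 1+zrt),\qquad x+y+z\equiv0\pmod r.
\]
Let $g=\gcd(x,y,r)$. Dividing $r,x,y,z$ by $g$ and multiplying $t$ by $g^2$, we may assume $g=1$. The numbers $x,y,z$ are pairwise incongruent modulo $r$, so $r\ge3$. Condition (A1) with $d=rt\gcd(x,r)$ gives $1+2yrt\equiv\pm1\pmod d$, and the sign is $+$ because $rt>2$. Thus $\gcd(x,r)$ divides $2y$ and is prime to $y$, so it is at most $2$. The same holds for $y$ and $z$. Taking $a=x$ and $b=x+y$ gives \eqref{eq:pair} and \eqref{eq:cond}.

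Conversely, assume \eqref{eq:cond}, so that $r\geq3$. The entries of $(0,a,b)$ are distinct modulo every divisor $d>2$ of $r$, and they equal their negatives modulo $d\le2$. So the spaces \eqref{eq:pair} are Hodge isospectral by \cite{DD}.

Put $(x,y,z)=(a,b-a,-b)$. Since $rt>2$, an isometry would make $(-x,-y,-z)$ a rotation of $(x,y,z)$ or of $(-x,-z,-y)$ modulo $r$. The second case forces two entries to coincide. In the first case, the trivial rotation gives $2x\equiv2y\equiv2z\equiv0$, so again two entries coincide. A non-trivial rotation makes some entry zero. All of these contradict \eqref{eq:cond}.
\end{proof}

\begin{rem}
Lauret \cite[\S3.1]{La} showed that five-dimensional lens spaces that are $1$-isospectral, or $2$-isospectral, are Hodge isospectral. So Theorem~\ref{thm:main} also classifies isospectrality on forms of any single degree from $1$ to $4$.
\end{rem}

Let $\varphi$ be Euler's function. Let $\Theta$ be the multiplicative function given by $\Theta(2)=3$, $\Theta(2^e)=3\cdot2^{2e-3}$ for $e\ge2$, and $\Theta(p^e)=p^{2e-2}(p-1)(p-2)$ for odd $p$.

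\begin{cor}\label{cor:count}
Up to isometry, the number of pairs of non-isometric Hodge isospectral five-dimensional lens spaces with fundamental group of order $q$ is
\[
\frac1{12}\sum_{r^2\mid q,\ r\ge7}\big(\Theta(r)-3\varphi(r)\big).
\]
\end{cor}

\begin{proof}
With the normalization $\gcd(x,y,r)=1$, the number $r$ is the order of the group generated by the triple in $\Z_q^\times/\{\pm1\}$. So the pair determines $r$. It determines $(x,y,z)$ up to permutation and overall sign, and by the last paragraph of the preceding proof these twelve operations act freely.

There are $\Theta(r)$ triples modulo $r$ with sum zero, with $\gcd(x,y,r)=1$, and with each entry having gcd at most $2$ with $r$. For $r\ge4$, exactly $3\varphi(r)$ of them have a repeated entry. The difference vanishes for $r=4,5,6$, and \eqref{eq:cond} cannot hold for $r\le3$.
\end{proof}

For $q\le300$ the non-zero terms come from $r=7,8,10,11,13,14,16,17$, which contribute $1,1,2,5,8,6,6,16$ pairs respectively for each $t$. The total is $62$, in agreement with the computer search in \cite[Table~1]{LMR}.

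In higher dimensions there are examples of other shapes (see the closing questions of \cite{DD}), and our arguments do not give a classification. Theorem~\ref{thm:bound} excludes arbitrarily large families in a fixed dimension, but the following question from \cite{LMR} remains open.

\begin{question}
In some dimension at least seven, are there three pairwise non-isometric, mutually Hodge isospectral lens spaces?
\end{question}

\end{document}
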